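\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Sym}{Sym}

\title{On the maximal number of skew lines\\ on a surface of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count lines on smooth nondegenerate surfaces of degree $d$ in $\PP^n$ that
are not ruled by lines. For each $n\ge8$, the maximal number of pairwise skew
lines is $9d^2/(8(n-2))+O(d)$, and for $d$ large all extremal surfaces lie on
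smooth rational normal scrolls. The same asymptotically sharp bound holds for
all configurations with few lines in a plane or quadric. The maximal total
number of lines is determined up to a factor of two.
\end{abstract}

\section{Introduction}

The question of how many lines a surface of a given degree can contain has a
complete answer for quartics in $\PP^3$. The maximum is $64$ for smooth
quartics \cite{Segre,RS}, and it is $31$ for non-$K3$ quartics not ruled by
lines, see Degtyarev and Rams \cite{DR}. Sharp bounds are also known for smooth
$K3$-surfaces in higher-dimensional spaces \cite{Degt}. For arbitrary surfaces
of growing degree $d$, even the leading term is unknown. In $\PP^3$, the Fermat
surface has $3d^2$ lines, whereas the bound of Bauer and Rams \cite{BR} is
$11d^2-30d+18$. The situation is similar for \emph{pairwise skew} lines:
Miyaoka \cite{Miyaoka} proved the bound $2d(d-2)$, and Rams \cite{Rams} found
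surfaces with $d(d-2)+2$ such lines. (For better examples in particular
degrees, see \cite{Bonnafe,YZ}.)

Here we pose both problems in the setting of Castelnuovo's genus bound, fixing
the degree $d$ and the dimension $n$ of the span, and solve the second one
asymptotically for all $n\ge8$. To our knowledge, the leading term was not
previously known for any $n$. Throughout the paper,
\begin{equation}\label{eq.X}
\begin{gathered}
\text{$X\subset\PP^n$ is a smooth irreducible nondegenerate surface}\\
\text{of degree $d$ that is not ruled by lines,}
\end{gathered}
\end{equation}
and $\Fn X$ is the (finite) set of lines on $X$. Let $s(d,n)$ be the maximal
number of pairwise skew lines on such a surface, and put
\[
\beta(k):=(k-1)\bigl(3d-2k(n-2)\bigr),\qquad k\in\mathbb Z.
\]

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $n\ge8$. For all sufficiently large $d$ one has
\[
\max_k\beta(k)\le s(d,n)\le\max_k\bigl(\beta(k)+k\bigr).
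\]
In particular,
\[
s(d,n)=\frac{9d^2}{8(n-2)}+O(d).
\]
\end{theorem}

\begin{addendum}[see \S\ref{proof.main}]\label{add.main}
Let $n\ge8$, let $d$ be sufficiently large, and assume that $X$ has at least
$\max\beta(k)$ pairwise skew lines. Then:
\begin{enumerate}
\item $X$ lies on a smooth three-dimensional rational normal scroll;
\item $X$ meets the planes of the scroll in curves of degree
$k=\frac{3d}{4(n-2)}+O(\sqrt d)$;
\item all but at most $k$ lines on $X$ lie in these planes.
\end{enumerate}
\end{addendum}

Thus, the extremal surfaces are not those of maximal sectional genus, for which
$k$ is close to $d/(n-2)$.

The lines need not be skew for the asymptotic bound to hold. Given $m\ge1$,
call a set $\cL$ of lines \emph{$m$-sparse} if each plane contains at most $m$
lines of $\cL$ and each smooth quadric surface has a ruling with at most $m$
lines of $\cL$. For example, this is so if each line of $\cL$ meets fewer than
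$m$ others.

\begin{theorem}[see \S\ref{proof.all}]\label{th.all}
Let $n\ge8$, and let $X$ be as in \eqref{eq.X}. Then each $m$-sparse set
$\cL\subset\Fn X$ satisfies
\[
|\cL|\le\frac{9d^2}{8(n-2)}+O(md),
\]
and the total number of lines satisfies
\[
|\Fn X|\le\frac{9d^2}{4(n-2)}+O(d).
\]
\end{theorem}

By Theorem~\ref{th.main}, the first bound is asymptotically sharp whenever
$m=o(d)$, and the second one exceeds the truth by a factor of at most two. We
do not know the exact constant in the second bound. Nor do we settle the cases
$n\le7$; in particular, nothing new is claimed about $\PP^3$.

The idea of the proof is that a surface with quadratically many lines lies on a
threefold $V$ of bounded degree. For $n\ge8$, such threefolds fall into three
series, according to the lines through a general point, see
Convention~\ref{conv.series}. The resulting bounds are collected in
Table~\ref{tab}.

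\begin{table}[ht]
\caption{The coefficients of $d^2$ in the bounds (the one known to be sharp is
underlined)}\label{tab}
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{ccccc}\hline
\text{series}&\deg V&\text{sparse sets}&\text{all lines}&\text{ref}\\\hline
\bL&\ge n-2&\frac1{n-2}&\frac1{n-2}&\text{\S\ref{s.first}}\\
\bP&\ge n-2&\underline{\frac9{8(n-2)}}&\frac9{4(n-2)}&\text{\S\ref{s.P}}\\
\bQ&\ge\frac32(n-3)&\frac9{10(n-3)}&\frac4{3(n-3)}&\text{\S\ref{s.Q}}\\[2pt]\hline
\end{array}
\]
\end{table}

Several ingredients have classical sources. The flecnodal divisor is due to
Salmon and Cayley. Threefolds covered by lines were classified by B.~Segre and
by Mezzetti and Portelli \cite{MP}; we give a short direct proof of the
statement that we need. The Euler characteristic is a standard tool for
counting reducible members of plane pencils, see, e.g., \cite{LY}. Finally, our
examples are modelled on Ruppert's pencils of plane curves of degree $k$ with
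$3(k-1)$ reducible members \cite{Ruppert}, which we twist so as to fit a scroll
of arbitrary degree.

\subsection*{Contents of the paper}
In \S\ref{S.geometry} we construct the threefold $V$, introduce the three
series, and dispose of the first of them. The other two are treated in
\S\ref{S.euler}, where we prove Theorem~\ref{th.all}. In \S\ref{S.sharp} we
construct the examples and prove Theorem~\ref{th.main} and
Addendum~\ref{add.main}.

\begin{convention}
The ground field is $\mathbb C$. The words ``bounded'' and ``large'' and the
symbol $O(\cdot)$ refer to constants depending on $n$ only. We always assume
that $d$ is large. (By Lemma~\ref{lem.flec}, this is no loss of generality in
Theorem~\ref{th.all}.) We write $K$ for the canonical class of $X$, $H$ for the
hyperplane class and its pull-backs, and $\chi$ for the topological Euler
characteristic.
\end{convention}

\section{Geometry of surfaces with many lines}\label{S.geometry}

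\subsection{The ambient threefold}

Let $g$ be the genus of a general hyperplane section of $X$. Then
$2g-2=K\cdot H+d$ and $|K\cdot H|\le d^2$.

\begin{lemma}\label{lem.flec}
One has $|\Fn X|\le11K\cdot H+20d$. In particular, $|\Fn X|=O(d^2)$.
\end{lemma}

\begin{proof}
A general projection $X\to\PP^3$ is finite and birational onto its image, and
it preserves the degrees of curves. Hence, the image is not ruled by lines.
Away from a finite set the projection is an immersion, with the normal bundle
$N=\cO_X(K+4H)$. Restrict a local equation of the immersed surface to the
tangent plane. The quadratic term is a section of $\Sym^2\Omega_X\otimes N$,
and the cubic term is a section of $\Sym^3\Omega_X\otimes N$ defined modulo
multiples of the quadratic one. Their resultant extends to a section of
$\cO_X(6K)\otimes N^5=\cO_X(11K+20H)$, which vanishes on each line. It is
nonzero by the Monge--Salmon--Cayley theorem (see, e.g., \cite{Kollar}): a
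surface in $\PP^3$ admitting, at a general point, a line with intersection
multiplicity at least $4$ is ruled by lines.
\end{proof}

For the upper bounds in Theorems~\ref{th.main} and~\ref{th.all} we can, and
until \S\ref{S.sharp} do, assume that
\begin{equation}\label{eq.many}
|\Fn X|\ge\frac{d^2}{n},\qquad\text{so that}\qquad
K\cdot H\ge\frac{d^2}{11n}-2d.
\end{equation}
We need two classical results.
\begin{itemize}
\item \emph{Halphen's bound} \cite{GP}. If a smooth connected curve in $\PP^3$
of degree $d>s(s-1)$ lies on no surface of degree less than $s$, then its genus
is at most $1+d^2/(2s)+d(s-4)/2$.
\item \emph{Roth's lifting theorem}, in the form of Mezzetti and Raspanti (see
\cite{Mezzetti}). Let $X'\subset\PP^4$ be an integral nondegenerate surface of
degree $d$, and let $\sigma$ be the minimal degree of a surface in $\PP^3$
containing its general hyperplane section. If $d>\sigma^2-\sigma+2$, then $X'$
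lies on a hypersurface of degree $\sigma$.
\end{itemize}

\begin{lemma}\label{lem.V}
The surface $X$ lies on an irreducible threefold $V\subset\PP^n$ of bounded
degree.
\end{lemma}

\begin{proof}
Let $X'\subset\PP^4$ be a general projection of $X$. Its general hyperplane
section is a smooth curve of degree $d$ and genus $g\ge d^2/(22n)-d$, see
\eqref{eq.many}. By Halphen's bound, this curve lies on a surface of degree
less than $s:=12n$. By the lifting theorem, $X'$ lies on a hypersurface of
degree $s$.

Let $W\subset\PP^n$ be the intersection of all hypersurfaces of degree $s$
containing $X$. We have just shown that a general projection
$W\dashrightarrow\PP^4$ is not dominant; hence, $\dim W\le3$. By B\'ezout's
theorem, each component of $W$ has degree at most $s^n<d$. Therefore, $X$ is
not a component of $W$, and we take for $V$ a component containing $X$.
\end{proof}

We fix $V$ and put $\delta:=\deg V$. Since $V$ is nondegenerate,
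$\delta\ge n-2$.

\subsection{The classification}

We say that $V$ is \emph{fibred in planes} (resp.\ \emph{in quadrics}) if there
is a family of planes (resp.\ generically smooth quadric surfaces)
$S_t\subset V$, parametrized by a smooth projective curve $B$, whose total
space maps birationally onto $V$.

\begin{lemma}[cf.\ \cite{MP}]\label{lem.class}
Let $V\subset\PP^n$, $n\ge8$, be an irreducible nondegenerate threefold with at
least two lines through a general point $p$. Then $V$ is fibred in planes or in
quadrics, and all lines on $V$ through $p$ lie in the fibre through $p$.
\end{lemma}

\begin{proof}
Choose an affine chart containing $p$, and let $A$ be the space of the
restrictions to $V$ of affine linear functions, so that $\dim A=n+1\ge9$. Call
a germ $\xi$ of a nonvanishing vector field on $V$ a \emph{line field} if its
integral curves are affinely parametrized lines. Then $\xi^2f=0$ for all
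$f\in A$. Stratify the variety of lines on $V$ into smooth pieces and apply
generic smoothness to the evaluation maps. Since $p$ is general, we see that
each line on $V$ through $p$ is an integral curve of a line field.

\emph{Any three line fields are linearly dependent at each point.} Otherwise,
choose local coordinates in which their values at the origin are
$\partial_x,\partial_y,\partial_z$. The lowest order homogeneous term of any
$f\in A$ is annihilated by $\partial_x^2$, $\partial_y^2$, and $\partial_z^2$.
Hence, $\dim A\le8$, which is a contradiction.

\emph{Any two independent line fields $\xi_1,\xi_2$ span an integrable
distribution.} Otherwise, $\xi_1$, $\xi_2$, and $\xi_3:=[\xi_1,\xi_2]$ are
independent at a point $q$. In the coordinates
$(x,y,z)\mapsto\exp(x\xi_1)\exp(y\xi_2)\exp(z\xi_3)q$ we have
\[
\xi_1=\partial_x,\qquad\xi_2=\partial_y+x(\partial_z+\eta),\qquad\eta(0)=0.
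\]
Assign to $x,y,z$ the weights $1,1,2$. The lowest weight term of any $f\in A$
is annihilated by $\partial_x^2$ and $(\partial_y+x\partial_z)^2$. Thus, it has
the form $a(y,z)+xb(y,z)$, where
\[
a_{yy}=2a_{yz}+b_{yy}=a_{zz}+2b_{yz}=b_{zz}=0.
\]
Write $a=a_0(z)+ya_1(z)$ and $b=b_0(y)+zb_1(y)$. The two middle equations give
$2a_1''+b_1''=a_1''+2b_1''=0$, so that $a_1$ and $b_1$ are linear, and then
$a_0''=-2b_1'$ and $b_0''=-2a_1'$. The space of solutions has dimension $8$,
which is again a contradiction.

Now let $\xi_1,\xi_2$ extend two lines through $p$. Their integral surfaces are
doubly ruled, hence open subsets of planes or smooth quadrics contained in $V$.
Any other line field is tangent to these surfaces. It follows that exactly one
plane or smooth quadric contained in $V$ passes through a general point, and
that it contains all lines through this point. We take for $B$ the smooth model
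of the corresponding curve in the Chow variety of $V$.
\end{proof}

\begin{convention}\label{conv.series}
By Lemma~\ref{lem.class}, the pair $(X,V)$ belongs to one of the following:
\begin{itemize}
\item the $\bL$-series, if at most one line passes through a general point of
$V$;
\item the $\bP$-series, if $V$ is fibred in planes;
\item the $\bQ$-series, if $V$ is fibred in quadrics.
\end{itemize}
\end{convention}

\subsection{The first bounds}\label{s.first}

Choose a resolution $V'\to V$, a dense open set $V^\circ\subset V$ over which
it is an isomorphism, and an integer $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] The above description of the lines through a general point is valid
at each point of $V^\circ$. In the $\bP$- and $\bQ$-series, $V'\to B$ is a
morphism.
\item[(b)] Some divisor in $|cH-K_{V'}|$ is disjoint from $V^\circ$.
\item[(c)] Suppose that a family of lines on $V$ has exactly one member through
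a general point, and that $V$ is in the $\bL$- or $\bQ$-series. Then, on
$V^\circ$, its direction is the kernel of a section $\omega$ of
$\Omega^2_{V'}(cH)$. In the $\bQ$-series, there is also a section of
$(\Sym^2\Omega^2_{V'})(cH)$ which, locally on $V^\circ$, is the product
$\omega_1\omega_2$ of two such forms, one for each ruling.
\end{enumerate}
This is possible since $H$ is big on $V'$. The threefolds of bounded degree
form a bounded family. Hence, by Noetherian induction, we can assume that the
following quantities are bounded: $c$, the total degree of
$V\smallsetminus V^\circ$, the genus of $B$, and the number of singular
quadrics $S_t$. In particular, $X$ meets $V^\circ$ and
\begin{equation}\label{eq.open}
\text{all but $O(d)$ lines on $X$ meet $V^\circ$.}
\end{equation}
In the $\bP$- and $\bQ$-series, the map $X\dashrightarrow B$ is dominant, and
we denote by $k$ the degree of its general fibre. This fibre is reduced and
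lies in a hyperplane section of $X$, so that $k\le d$.

\begin{lemma}\label{lem.genus}
One has $K\cdot H\le d^2/\delta+O(d)$. Furthermore,
\[
K\cdot H\le
\begin{cases}
2dk-\delta k^2+O(d)&\text{in the $\bP$-series},\\
dk-\frac14\delta k^2+O(d)&\text{in the $\bQ$-series},
\end{cases}
\]
and $k\ge d/(23n)$ in both these series.
\end{lemma}

\begin{proof}
Let $\Sigma\subset V'$ be the pull-back of a general hyperplane, and let
$C\subset\Sigma$ be the proper transform of the hyperplane section of $X$. By
(b), we have $K_\Sigma\cdot C\le(c+1)d$. Hence,
$K\cdot H\le2g-2\le C^2+O(d)$. On $\Sigma$, we have $H^2=\delta$ and
$C\cdot H=d$, and the Hodge index theorem gives $C^2\le d^2/\delta$.

In the other two series, a fibre $f$ of $\Sigma\to B$ satisfies $f^2=0$,
$C\cdot f=k$, and $H\cdot f=\epsilon$, where $\epsilon=1$ for planes and
$\epsilon=2$ for quadrics. The class $C-(k/\epsilon)H$ is orthogonal to $f$, so
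that its square is non-positive. This gives the stated inequalities, and the
lower bound on $k$ follows from \eqref{eq.many}.
\end{proof}

\begin{lemma}\label{lem.tangency}
A family of lines as in {\rm(c)} has at most $K\cdot H+O(d)$ members on $X$.
Furthermore,
\[
|\Fn X|\le
\begin{cases}
d^2/\delta+O(d)&\text{in the $\bL$-series},\\
2d^2/\delta+O(d)&\text{in the $\bQ$-series}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The map $X\dashrightarrow V'$ is defined away from a finite set. Hence,
$\omega$ pulls back to a section of $\cO_X(K+cH)$. At a point of
$X\cap V^\circ$, this section vanishes if and only if the line of the family is
tangent to $X$. Thus, it vanishes on each member of the family that lies on $X$
and meets $V^\circ$. It is nonzero, since $X$ is not ruled by lines. In view of
\eqref{eq.open}, this proves the first statement. In the $\bQ$-series, the same
argument applied to $\omega_1\omega_2$ gives $|\Fn X|\le2K\cdot H+O(d)$. It
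remains to use Lemma~\ref{lem.genus}. (If $V$ is not covered by lines, then
\eqref{eq.open} alone suffices.)
\end{proof}

\section{Bounds on the number of lines via Euler characteristic}\label{S.euler}

In this section, $(X,V)$ is in the $\bP$- or $\bQ$-series. The threefold $V$
may be singular, and the map $X\dashrightarrow B$ may have base points. We
start by showing that they affect the error terms only.

\subsection{The pencil}\label{s.pencil}

Let $F_t\subset S_t$, $t\in B$, be the fibres of $X\dashrightarrow B$, regarded
as divisors on $X$, and let $F$ be a general fibre. If there are base points,
then $B=\PP^1$ and the fibres form a linear pencil without fixed components. In
any case, $F$ is reduced, smooth away from the base points, and contains no
lines. By the Hodge index theorem,
\begin{equation}\label{eq.F2}
0\le F^2\le k^2/d\le k.
\end{equation}
Each line on $X$ that meets $V^\circ$ is a component of a unique fibre. Put
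\[
R_t:=(F_t)_{\rm red},\qquad r_t:=\deg R_t,\qquad\Delta_t:=\chi(R_t)-\chi(F).
\]

\begin{lemma}\label{lem.total}
Let $\kappa:=K\cdot F/k$. Then
$\sum_t\Delta_t\le\kappa\,(2K\cdot H-\kappa d)+O(d^2)$.
\end{lemma}

\begin{proof}
There are at most $d$ base points, see \eqref{eq.F2}. Hence, the graph
$Y\subset X\times B$ of the pencil has $\chi(Y)\le\chi(X)+d$. By the additivity
of $\chi$,
\begin{equation}\label{eq.sum}
\sum_t\Delta_t=\chi(Y)-\chi(B)\chi(F)\le\chi(X)+O(d^2).
\end{equation}
The bundle $\Omega_X(2H)$ is globally generated, so that its Chern classes
satisfy $c_2\le c_1^2$. In other words,
\[
\chi(X)\le K^2+6K\cdot H+12d=K^2+O(d^2).
\]
Finally, $K-\kappa H$ is orthogonal to $F$ and $F^2\ge0$. By the Hodge index
theorem, $(K-\kappa H)^2\le0$, i.e., $K^2\le\kappa(2K\cdot H-\kappa d)$.
\end{proof}

Denote by $\mu_p$ the Milnor number of a reduced curve at a point $p$, and by
$\mu$ the total Milnor number. Recall that a reduced curve $R$ on a smooth
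projective surface $S$ has
\begin{equation}\label{eq.chi}
\chi(R)=-R\cdot(R+K_S)+\mu(R).
\end{equation}

\begin{lemma}\label{lem.error}
One has $\sum_t(k-r_t)=O(d^2)$. Furthermore, there are integers
$\lambda_t\ge0$, all zero if there are no base points, such that
$\sum_t\lambda_t=O(d^2)$ and
\begin{equation}\label{eq.mu}
\mu(R_t)-\mu(F)\ge\sum(C'\cdot C'')_{S_t}-\lambda_t
\end{equation}
whenever $S_t$ is smooth. Here, the sum runs over the unordered pairs of
distinct components of $R_t$ at least one of which is a line.
\end{lemma}

\begin{proof}
The first statement is the Hurwitz formula for the degree $k$ map from a
general hyperplane section of $X$ to $B$.

Blowing up the base points, including infinitely near ones, resolves the
singularities of $F$. If $m_i$ are the multiplicities of $F$ at these points,
then
\[
\mu(F)\le\sum m_i(m_i-1)\le F^2\le d.
\]
For a base point $p$, let $T_p$ be the set of those $t$ for which $F_t$ has a
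line or a multiple component through $p$. We assert that $|T_p|\le3d$. Indeed,
the lines on $X$ through $p$ lie in the tangent plane, so that there are at
most $d$ of them. Next, choose local equations $P,Q$ of two fibres so that they
vanish to distinct orders on a general hyperplane section through $p$. Both
orders are at most $k$; hence, the restriction of $P\,dQ-Q\,dP$ to this section
vanishes at $p$ to an order less than $2k$. As this form vanishes along each
multiple component of a fibre, fewer than $2k$ such components pass through
$p$.

Let $\lambda_t$ be the sum of $\mu_p(F)$ over the base points $p$ such that
$t\in T_p$. Then $\sum\lambda_t\le3d\mu(F)\le3d^2$. If $t\notin T_p$, then $p$
lies on no line of $R_t$, and $\mu_p(R_t)\ge\mu_p(F)$ by semicontinuity.
Therefore, $\mu(R_t)-\mu(F)+\lambda_t$ is at least the sum of $\mu_q(R_t)$ over
the points $q$ on the lines of $R_t$. Each $\mu_q$ is at least the
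$\delta$-invariant of the singularity, which in turn is at least the sum of the
local intersection indices of distinct components. This proves \eqref{eq.mu}.
\end{proof}

\subsection{The $\bP$-series}\label{s.P}

\begin{theorem}\label{th.P}
In the $\bP$-series, each $m$-sparse set $\cL\subset\Fn X$ satisfies
\[
|\cL|\le k(3d-2k\delta)+O(md)\le\frac{9d^2}{8\delta}+O(md).
\]
Furthermore, $|\Fn X|\le9d^2/(4\delta)+O(d)$.
\end{theorem}

\begin{proof}
Let $\cL\subset\Fn X$ be any subset. By \eqref{eq.open}, we can assume that all
its lines are components of fibres. Let $j_t\le r_t$ be the number of those in
$F_t$. By \eqref{eq.chi} and \eqref{eq.mu},
\begin{equation}\label{eq.plane}
\Delta_t\ge(k-r_t)(k+r_t-3)+j_t(r_t-1)-\binom{j_t}2-\lambda_t.
\end{equation}
Since $k\ge2$, we have $k+r_t-3\ge j_t-1$, whence
\[
\Delta_t\ge j_t(k-1)-\binom{j_t}2-(k-r_t)-\lambda_t.
\]
By the adjunction formula, $K\cdot F=k(k-3)-F^2$. Thus, $\kappa=k+O(1)$, see
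\eqref{eq.F2}. Summing over $t$ and using Lemmata~\ref{lem.total},
\ref{lem.error}, and~\ref{lem.genus}, we obtain
\[
(k-1)|\cL|-\sum_t\binom{j_t}2\le k(2K\cdot H-kd)+O(d^2)
\le k^2(3d-2k\delta)+O(d^2).
\]
If $\cL$ is $m$-sparse, the sum on the left is at most $m|\cL|=O(md^2)$. In
general, it is at most $\frac12(k-1)|\cL|$, as $j_t\le k$. Since
$k\ge d/(23n)$, division by $k-1$ gives, respectively,
\[
|\cL|\le k(3d-2k\delta)+O(md)\qquad\text{and}\qquad
|\cL|\le2k(3d-2k\delta)+O(d).
\]
The maximum of $k(3d-2k\delta)$ over all real $k$ is $9d^2/(8\delta)$.
\end{proof}

\subsection{The $\bQ$-series}\label{s.Q}

\begin{lemma}\label{lem.degree}
If $V$ is fibred in quadrics, then $\delta\ge\frac32(n-3)$.
\end{lemma}

\begin{proof}
The spans of the quadrics define a globally generated bundle $E$ of rank $4$ on
$B$, with $h^0(E)\ge n+1$. Three general sections span a trivial subbundle with
the quotient $\det E$. Hence, $h^0(E)\le\deg E+4$ and $\deg E\ge n-3$. The
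quadrics are given by a section of $\Sym^2E\otimes M^{-1}$ for a line bundle
$M$, and their discriminant is a nonzero section of
$(\det E)^2\otimes M^{-4}$. Thus, $\deg M\le\frac12\deg E$ and
$\delta=2\deg E-\deg M\ge\frac32\deg E$.
\end{proof}

\begin{theorem}\label{th.Q}
In the $\bQ$-series, each $m$-sparse set $\cL\subset\Fn X$ satisfies
\[
|\cL|\le\frac{9d^2}{10(n-3)}+O(md).
\]
Furthermore, $|\Fn X|\le4d^2/(3(n-3))+O(d)$.
\end{theorem}

\begin{proof}
The last statement is given by Lemmata~\ref{lem.tangency}
and~\ref{lem.degree}. For the first one, observe that the boundedly many
singular quadrics $S_t$ account for $O(d)$ lines and for $O(d^2)$ in the sum
$\sum\Delta_t$. Hence, we can disregard them and assume that each line of $\cL$
is a component of a fibre $F_t$ with $S_t$ smooth.

Let $\ell_1,\ell_2$ be the classes of the rulings of $S_t$, numbered so that
the cycle $F_t$ has class $k_1\ell_1+k_2\ell_2$ with $k_1\le k_2$. The numbers
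$k_i$ do not depend on $t$; we have $k_1+k_2=k$, and $k_1\ge1$ as $F$ contains
no lines. Let $R_t$ have class $r_1\ell_1+r_2\ell_2$ and contain $j_i\le r_i$
lines of $\cL$ of class $\ell_i$. By \eqref{eq.chi} and \eqref{eq.mu},
\begin{align*}
\Delta_t&\ge(k_1-r_1)(k_2+r_2-2)+(k_2-r_2)(k_1+r_1-2)\\
&\qquad+j_1r_2+j_2r_1-j_1j_2-\lambda_t\\
&\ge j_1k_2+j_2k_1-j_1j_2-(k-r_t)-\lambda_t,
\end{align*}
where we used $k_i+r_i-2\ge j_i-1$. Since $\cL$ is $m$-sparse,
$j_1j_2\le m(j_1+j_2)$. Let $N_i$ be the sum of the numbers $j_i$ over all $t$,
and put
\[
a:=\frac{k_1}k\in\Bigl(0,\frac12\Bigr],\qquad G:=dk-\frac14\delta k^2.
\]
This time, $K\cdot F=2k_1k_2-2k-F^2$, so that $\kappa=2ak_2+O(1)$. As in
\S\ref{s.P}, summation over $t$ gives
\begin{equation}\label{eq.Q1}
k_2N_1+k_1N_2\le2ak_2\,(2G-2ak_2d)+O(md^2).
\end{equation}
If $k_1<k_2$, the monodromy cannot interchange the rulings. Then each ruling is
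a family as in (c), and Lemmata~\ref{lem.tangency} and~\ref{lem.genus} give
$N_2\le G+O(d)$. Thus, in all cases,
\begin{equation}\label{eq.Q2}
(k_2-k_1)N_2\le(k_2-k_1)G+O(d^2).
\end{equation}
Add \eqref{eq.Q1} and \eqref{eq.Q2} and divide by $k_2=(1-a)k\ge d/(46n)$. The
result is
\[
|\cL|\le uG-wkd+O(md),\qquad u:=1-\frac a{1-a}+4a,\quad w:=4a^2(1-a).
\]
Maximizing over $k$, we get $uG-wkd\le(u-w)^2d^2/(u\delta)$. Since
$0\le w\le a\le u/4$ and $u\le1+3a-a^2-a^3$, we have
\[
\frac{(u-w)^2}u\le u-\frac74w\le1+3a-8a^2+6a^3<\frac{27}{20}.
\]
(On $[0,\frac12]$, the cubic attains its maximum $1.3449\ldots$ at
$a=(8-\sqrt{10})/18$.) It remains to apply Lemma~\ref{lem.degree}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.all}}\label{proof.all}

We can assume \eqref{eq.many}. The bounds in Table~\ref{tab} are given by
Lemma~\ref{lem.tangency} and Theorems~\ref{th.P} and~\ref{th.Q}, together with
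the inequality $\delta\ge n-2$. For $n\ge8$, both coefficients of the
$\bP$-series are strictly larger than the corresponding coefficients of the two
other series.\qed

\section{Sharp bounds via rational normal scrolls}\label{S.sharp}

In this section $\delta=n-2$. Let $V=S(e_1,e_2,e_3)\subset\PP^n$ be a smooth
rational normal scroll, so that $e_i\ge1$ and $e_1+e_2+e_3=\delta$, and let
$\Pi$ be the class of a plane. A divisor of class $kH+b\Pi$ has degree
$d=k\delta+b$. It is given by a form of degree $k$ in the fibre coordinates
$x_1,x_2,x_3$, the coefficient of $x_1^{i_1}x_2^{i_2}x_3^{i_3}$ being a binary
form on $\PP^1$ of degree $b+i_1e_1+i_2e_2+i_3e_3$.

\subsection{The upper bound}

\begin{lemma}\label{lem.scroll}
Let $n\ge6$ and $k\ge3$, and let $X\subset V$ be a smooth irreducible surface
of class $kH+b\Pi$. Then at most $\beta(k)$ planes of $V$ contain a line of
$X$, and at most $k$ lines of $X$ lie in none of the planes.
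\end{lemma}

\begin{proof}
We have $c_1(V)=3H+(2-\delta)\Pi$ and $c_2(V)=3H^2+(6-2\delta)H\Pi$, whence
\[
\chi(X)=X\cdot\bigl(c_2(V)-c_1(V)X+X^2\bigr)=(k-1)^2(k\delta+3b)-2k(k-3).
\]
The pencil has no base points, and $k\delta+3b=3d-2k\delta$. Thus, the equality
in \eqref{eq.sum} reads $\sum\Delta_t=(k-1)\beta(k)$. By \eqref{eq.plane}, with
$\lambda_t=0$ and $k\ge3$, we have $\Delta_t\ge0$ for all $t$ and
$\Delta_t\ge k-1$ if $F_t$ contains a line. This proves the first statement.

A line on $V$ that lies in no plane corresponds to a surjection
$\bigoplus\cO(e_i)\to\cO(1)$. Since $\delta\ge4$, at most two of the $e_i$ are
equal to $1$. Hence, either there is at most one such line, or these lines form
a ruling of a quadric. In the latter case, a general line of the other ruling
lies in a plane of $V$ and meets $X$ in at most $k$ points.
\end{proof}

\subsection{The examples}

The first bound of Lemma~\ref{lem.scroll} is attained.

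\begin{theorem}\label{th.example}
Let $n\ge5$, $k\ge4$, and $d>k(n-2)$. Then there is a surface $X$ as in
\eqref{eq.X} with $\beta(k)$ pairwise skew lines.
\end{theorem}

\begin{proof}
Take for $V$ the scroll in which the $e_i$ differ by at most $1$, and put
$e:=\max e_i$ and $b:=d-k\delta>0$. Fix nonzero pairwise coprime binary forms
$q_1,q_2,q_3$ and choose general binary forms $p_1,p_2,p_3$, of degrees
\[
\deg q_i=(k-2)(e-e_i),\qquad
\deg p_i=b+(k-1)(\delta-e_i)-(k-2)e.
\]
The latter degrees are positive, since $\delta-e_i\ge e$. Let $X\subset V$ be
the zero locus of
\[
\Phi:=\det\begin{pmatrix}
p_1&q_1x_1&x_1^{k-1}\\
p_2&q_2x_2&x_2^{k-1}\\
p_3&q_3x_3&x_3^{k-1}
\end{pmatrix}
=\sum_lp_lM_l,\qquad
M_l:=x_ix_j\bigl(q_ix_j^{k-2}-q_jx_i^{k-2}\bigr).
\]
Here and below, $(l,i,j)$ is a cyclic permutation of $(1,2,3)$. The coefficient
of $x_ix_j^{k-1}$ has degree $\deg p_lq_i=b+e_i+(k-1)e_j$, and similarly for
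$x_i^{k-1}x_j$. Hence, $X$ has class $kH+b\Pi$ and degree $d$.

\emph{Smoothness.} The equation is linear in $p_1,p_2,p_3$. By Bertini's
theorem, $X$ is smooth away from $Z:=\{M_1=M_2=M_3=0\}$. At a point of $Z$ we
have $d\Phi=\sum p_l\,dM_l$.

Consider a plane of $V$ in which $q_1q_2q_3\ne0$. Rescaling the $x_i$, we can
assume that $q_1=q_2=q_3=1$ in this plane. In the chart $x_3=1$ we have
$M_1=x_2-x_2^{k-1}$ and $M_2=x_1^{k-1}-x_1$, and the other charts are similar.
Thus, $Z$ meets the plane in finitely many points, at each of which two of the
$dM_l$ are independent.

In each of the finitely many other planes exactly one $q_i$ vanishes, say
$q_1$. Then $M_2$ and $M_3$ are nonzero multiples of $x_1^{k-1}x_3$ and
$x_1^{k-1}x_2$. Hence, $Z$ meets this plane in the point $(1:0:0)$, where
$dM_2\ne0$, and in the $k$ simple zeros of $M_1$ on the line $x_1=0$.

We conclude that $Z$ is at most a curve, and that a singularity of $X$ at a
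given point of $Z$ imposes at least two linear conditions on $(p_1,p_2,p_3)$,
except at finitely many points, where it imposes at least one. Therefore, $X$
is smooth. It is ample in $V$, hence irreducible. It is nondegenerate, since
its general fibre spans the corresponding plane. Finally,
$K=(k-3)H+(b+\delta-2)\Pi$ is ample, so that $X$ is not ruled.

\emph{The lines.} Over a zero of $p_l$, the surface contains the line $x_l=0$.
Next, put
\[
D_l:=p_i^{k-2}q_j^{k-1}-p_j^{k-2}q_i^{k-1},\qquad
\deg D_l=(k-2)\bigl(b+(k-1)e_l+e\bigr).
\]
At a zero of $D_l$, none of the pairwise coprime forms $p_i,p_j,q_i,q_j$
vanishes. Over such a zero, consider the line $x_i=\tau p_iq_j$,
$x_j=\tau p_jq_i$, with $(\tau:x_l)$ as a parameter. On this line, the rows $i$
and $j$ of the matrix are
\[
p_i\bigl(1,\ \tau q_iq_j,\ \tau^{k-1}p_i^{k-2}q_j^{k-1}\bigr)
\quad\text{and}\quad
p_j\bigl(1,\ \tau q_iq_j,\ \tau^{k-1}p_j^{k-2}q_i^{k-1}\bigr).
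\]
They are proportional, and hence the line lies on $X$.

For general $p_1,p_2,p_3$, the form $p_1p_2p_3D_1D_2D_3$ has simple zeros.
Indeed, the zeros of $D_l$ are the solutions of $\varphi=1$ for the
non-constant rational function $\varphi=(p_i/p_j)^{k-2}(q_j/q_i)^{k-1}$, and
they become simple after a general rescaling of $p_i$. Furthermore, $D_l$ does
not involve $p_l$, and for a general choice of $p_l$ none of $p_l$, $D_i$,
$D_j$ vanishes at a zero of $D_l$. The total number of zeros is
\begin{multline*}
3b+2(k-1)\delta-3(k-2)e+(k-2)\bigl(3b+(k-1)\delta+3e\bigr)\\
=(k-1)(3b+k\delta)=\beta(k).
\end{multline*}
The corresponding lines lie in distinct planes of the smooth scroll $V$. Hence,
they are pairwise skew.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main} and
Addendum~\ref{add.main}}\label{proof.main}

We have
\begin{equation}\label{eq.beta}
\beta(k)=\frac{\bigl(3d-2(n-2)\bigr)^2}{8(n-2)}-2(n-2)(k-k_0)^2,\qquad
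k_0:=\frac{3d}{4(n-2)}+\frac12.
\end{equation}
For $d$ large, Theorem~\ref{th.example} applies to the integer nearest to
$k_0$. This gives the lower bound
$s(d,n)\ge\max\beta(k)=9d^2/(8(n-2))+O(d)$.

Conversely, let $X$ have a set $\cL$ of at least $\max\beta(k)$ pairwise skew
lines. This set is $1$-sparse and \eqref{eq.many} holds. Let $V$ be the
threefold given by Lemma~\ref{lem.V}. By Table~\ref{tab}, the pair $(X,V)$ is
in the $\bP$-series, and by Theorem~\ref{th.P} we have $\deg V=n-2$. The planes
define a globally generated bundle $E$ of rank $3$ and degree $n-2$ on $B$,
with $h^0(E)\ge n+1$. As in the proof of Lemma~\ref{lem.degree}, it follows
that $h^0(\det E)\ge\deg E+1$. Hence, $B=\PP^1$ and $V$ is a rational normal
scroll, which is either smooth or a cone.

Assume that $V$ is a cone, and let $o$ be a point of its vertex. The projection
from $o$ maps $V$ onto a surface of degree $n-2$. A general line on $V$ through
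$o$ meets $X\smallsetminus\{o\}$ in $k-\operatorname{mult}_oF$ points, so that
\[
d-\operatorname{mult}_oX=(n-2)(k-\operatorname{mult}_oF).
\]
Here, $\operatorname{mult}_oX\le1$ and $(\operatorname{mult}_oF)^2\le F^2\le d$.
Therefore, $k=d/(n-2)+O(\sqrt d)$. Now Theorem~\ref{th.P} gives
$|\cL|\le d^2/(n-2)+O(d^{3/2})$, which is a contradiction.

Thus, $V$ is smooth, and $k\ge3$ by Lemma~\ref{lem.genus}. Each plane contains
at most one line of $\cL$, and Lemma~\ref{lem.scroll} gives
$|\cL|\le\beta(k)+k$. This proves the upper bound in the theorem and
statements~1 and~3 of the addendum. Statement~2 follows from \eqref{eq.beta},
since $\beta(k)\ge\max\beta-d$.\qed

\begin{remark}
The two bounds in Theorem~\ref{th.main} differ by $3d/(4(n-2))+O(1)$. This gap
is due solely to the lines transversal to the planes, which exist only if some
$e_i$ is equal to $1$. We do not know whether $s(d,n)=\max\beta(k)$ for all
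large $d$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BR} T.~Bauer, S.~Rams, \emph{Counting lines on projective surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1285--1299.
\bibitem{Bonnafe} C.~Bonnaf\'e, \emph{The Maschke octic contains 96 pairwise
disjoint lines}, arXiv:2601.00033.
\bibitem{Degt} A.~Degtyarev, \emph{Lines on smooth polarized $K3$-surfaces},
Discrete Comput. Geom. \textbf{62} (2019), 601--648.
\bibitem{DR} A.~Degtyarev, S.~Rams, \emph{On large configurations of lines on
quartic surfaces}, arXiv:2506.22733.
\bibitem{GP} L.~Gruson, C.~Peskine, \emph{Genre des courbes de l'espace
projectif}, Algebraic geometry (Troms\o, 1977), Lecture Notes in Math.
\textbf{687}, Springer, 1978, 31--59.
\bibitem{Kollar} J.~Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in
dimension 3}, Adv. Math. \textbf{271} (2015), 30--61.
\bibitem{LY} A.~Libgober, S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon
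algebras and local systems}, Compositio Math. \textbf{121} (2000), 337--361.
\bibitem{Mezzetti} E.~Mezzetti, \emph{Differential-geometric methods for the
lifting problem and linear systems on plane curves}, J. Algebraic Geom.
\textbf{3} (1994), 375--398; arXiv:alg-geom/9309005.
\bibitem{MP} E.~Mezzetti, D.~Portelli, \emph{On threefolds covered by lines},
Abh. Math. Sem. Univ. Hamburg \textbf{70} (2000), 211--238.
\bibitem{Miyaoka} Y.~Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann.
\textbf{268} (1984), 159--171.
\bibitem{Rams} S.~Rams, \emph{Projective surfaces with many skew lines}, Proc.
Amer. Math. Soc. \textbf{133} (2005), 11--13.
\bibitem{RS} S.~Rams, M.~Sch\"utt, \emph{64 lines on smooth quartic surfaces},
Math. Ann. \textbf{362} (2015), 679--698.
\bibitem{Ruppert} W.~Ruppert, \emph{Reduzibilit\"at ebener Kurven}, J. Reine
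Angew. Math. \textbf{369} (1986), 167--191.
\bibitem{Segre} B.~Segre, \emph{The maximum number of lines lying on a quartic
surface}, Quart. J. Math. Oxford \textbf{14} (1943), 86--96.
\bibitem{YZ} X.~Yu, Z.~Zhu, \emph{A smooth quintic surface with 85 lines and
Picard number 43}, arXiv:2609.26862.
\end{thebibliography}

\end{document}
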